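# Initial state anisotropies from the Monte Carlo Glauber model for arbitrary collision profiles and correlated nucleons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viscosities extracted from heavy-ion data inherit the uncertainties of the initial anisotropies $\epsilon_n$. In the wounded nucleon model two of these, due to the nucleon-nucleon collision profile and to correlations inside the nuclei, have been estimated by simulating selected models. We treat both analytically, at leading order in the mass number at fixed opacity, for every harmonic and for central as well as non-central collisions. For nuclei with clustering correlations we prove that the variance of the anisotropy is the sum of two ground-state variances of one-body operators and an explicit, non-negative collision noise. Three-body and higher correlations drop out. For large nuclei the black disk maximizes the variance among all profiles with the same inelastic cross section, and we find the exact range of possible values. For uncorrelated nucleons in head-on collisions, no choice of profile then changes any root-mean-square $\epsilon_n$ by more than 2.5%. The elastic data at RHIC energy reduce this to 1%.

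## 1. Introduction

The azimuthal anisotropies measured at RHIC and the LHC are understood as the hydrodynamic response to the shape of the produced matter. A determination of the shear viscosity is therefore limited by our knowledge of the spatial anisotropies $\epsilon_n$, which are commonly computed in the Monte Carlo Glauber (MCG) model.

Besides the nuclear density and the inelastic cross section, the model needs a nucleon-nucleon ($NN$) collision profile and a description of $NN$ correlations. Alvioli, Holopainen, Eskola and Strikman [1,2] compared two profiles and several sets of configurations in Au+Au collisions. They found effects of about 10% on the root mean square (rms) of $\epsilon_1,\dots,\epsilon_5$, and they left the role of three-body correlations open. Related simulations and later codes are described in Refs. [3,4]. Such comparisons give no bound for models that were not simulated.

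Analytic results cover parts of the problem. Vechernin and Nguyen [5] computed the variance of the number of participants for uncorrelated nucleons, and observed numerically that the black disk gives slightly more than a Gaussian profile. Blaizot, Broniowski and Ollitrault [6] identified the "twin" correlations created by the selection of participants, which they studied in nucleus-nucleus collisions through limiting cases and simulations. The linearized relation between $\epsilon_n$ and the two-point function of the density is given in Ref. [7]. Duguet, Giacalone, Jeon and Tichai [8] expressed $\langle\epsilon_n^2\rangle$ through the nuclear two-body density, at zero impact parameter and with all nucleons participating. Their formula underlies recent *ab initio* work [9]. The suppression of the nuclear fluctuations by quantum effects is discussed in Ref. [10].

In this work we treat the selection of participants and the nuclear correlations together. Theorem 1 extends the formula of Ref. [8] to non-central collisions and to any profile, with an error estimate. Theorem 2 identifies the extreme models, and Theorem 3 bounds the difference between any two profiles. All three are large-$A$ results, whose scope is discussed in Sec. 3.5.

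## 2. MCG framework: correlated nucleon configurations

Two independent nuclei $\alpha=1,2$, each with $A$ nucleons, collide at a fixed impact parameter $b$. We write $\bar\alpha$ for the nucleus opposite to $\alpha$. The transverse nucleon positions $x_i$ are sampled from the squared wave function. Their connected correlation functions are defined by

$$
\Lambda_\alpha[v]=\ln\Big\langle\prod_{i\in\alpha}\big(1+v(x_i)\big)\Big\rangle=\sum_{k\ge1}\frac1{k!}\int C^\alpha_k(x_1,\dots,x_k)\,v(x_1)\cdots v(x_k). \tag{1}
$$

Here $C_1^\alpha=T_\alpha$ is the thickness function. The ground-state variance of the one-body operator $\sum_i g(x_i)$ is

$$
V_\alpha[g]=\int T_\alpha|g|^2+\iint C_2^\alpha(x,y)\,g(x)g^*(y). \tag{2}
$$

For uncorrelated nucleons the last term is $-|\int T_\alpha g|^2/A$.

We measure areas in units of the inverse central thickness. We assume that $T_\alpha\le K$ and that both nuclei lie in a disk $\Omega$ of area at most $KA$, where $K$ is independent of $A$. Our clustering assumption is that, for some small $\delta\ge1/A$ and all $1\le j<k$,

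$$
|C_k^\alpha|\le k!\,K^k\delta^{k-1},\qquad
\int d^2y\,\big|C^\alpha_k(x_1+y,\dots,x_j+y,x_{j+1},\dots,x_k)\big|\le k!\,K^k\delta^{k-2}. \tag{H}
$$

The parameter $\delta$ is small because nucleons that are close in the transverse plane are usually far apart along the beam. For a fixed correlation length one expects $\delta\propto A^{-1/3}$. In lead the projected correlation hole has a depth of 0.11–0.15 [6]. The second term of Eq. (2) may still be as large as the first.

In Sec. 3.4 we prove (H) for uncorrelated nucleons with $\delta=1/A$. We also prove it for shell-model Slater determinants and for dilute repulsive Jastrow states.

### 2.1 MCG framework: general inelastic interactions

Given the positions, pairs from different nuclei collide independently with probability $P(x_i-x_j)$. A *profile* is any radial function with

$$
0\le P\le1,\qquad \int P=\sigma\le K,
$$

where $\sigma$ is the inelastic cross section. The *black disk* $D$ is the indicator function of a disk of area $\sigma$. The profile function approach of Refs. [1,2] has $P=2\Gamma-\Gamma^2$ with a Gaussian $\Gamma$.

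With $*$ denoting convolution, we define

$$
q_\alpha=e^{-P*T_{\bar\alpha}},\qquad
J_\alpha(x,x')=\int d^2y\,P(x-y)P(x'-y)\,T_{\bar\alpha}(y),\qquad
\varrho=\sum_\alpha T_\alpha(1-q_\alpha). \tag{3}
$$

Thus $q_\alpha$ is the optical spectator probability and $\varrho$ is the optical participant density. We assume $\bar N=\int\varrho\ge A/K$, which excludes grazing collisions.

### 2.2 Spatial asymmetries and their variances

For a weight $w=r^\nu$ with $\nu\ge2$, and for $n\ge1$, let

$$
\mathcal E_n=\frac{\sum w(r_i)\,e^{in\phi_i}}{\sum w(r_i)},\qquad \epsilon_n=|\mathcal E_n|. \tag{4}
$$

The sums run over the wounded nucleons, with polar coordinates measured from their centroid in each event. We set $\mathcal E_n=0$ if the denominator vanishes. Reference [1] uses $\nu=2$.

We study $\mathrm{Var}\,\mathcal E_n=\langle\epsilon_n^2\rangle-|\langle\mathcal E_n\rangle|^2$. For identical spherical nuclei, symmetry gives $\langle\mathcal E_n\rangle=0$ for all $n$ at $b=0$, and for odd $n$ at any $b$. In these cases the variance is the squared rms anisotropy.

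Let $\{\cdot\}$ be the average with weight $\varrho/\bar N$, and choose the origin so that $\{x\}=0$. The optical anisotropy and its linear response to the density (cf. Ref. [7]) are

$$
\mathcal E_n^0=\frac{\{we^{in\phi}\}}{\{w\}},\qquad
f_n(x)=\frac{\chi(x)-x\cdot\{\nabla\chi\}}{\bar N\{w\}},\qquad \chi=w\,(e^{in\phi}-\mathcal E_n^0). \tag{5}
$$

The gradient term accounts for recentering. On $\Omega$ we have $f_n=O(1/A)$.

## 3. Results and discussion

### 3.1 Separating the two sources of uncertainty

For a function $f$, put $\varphi_\alpha=T_\alpha q_\alpha f$ and

$$
g_\alpha=(1-q_\alpha)f+P*\varphi_{\bar\alpha}. \tag{6}
$$

This is the effect of adding a nucleon to nucleus $\alpha$: it may be wounded itself, and it may wound spectators of the other nucleus. Define the *collision noise*

$$
\begin{aligned}
\mathcal N[f]={}&\sum_\alpha\Big[\int T_\alpha q_\alpha(1-q_\alpha)|f|^2+\iint\varphi_\alpha(x)\varphi^*_\alpha(x')\,\big(e^{J_\alpha}-1-J_\alpha\big)\Big]\\
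&+2\,\mathrm{Re}\iint\varphi_1(x)P(x-y)\varphi_2^*(y).
\end{aligned} \tag{7}
$$

It depends on the nuclei only through $T_1$ and $T_2$.

**Theorem 1.** *Under the assumptions of Sec. 2, for sufficiently small $\delta$, one has $\langle\mathcal E_n\rangle=\mathcal E_n^0+O(\delta)$ and*

$$
\mathrm{Var}\,\mathcal E_n=V_1[g_1]+V_2[g_2]+\mathcal N[f_n]+O(\delta^{1/2}/A), \tag{8}
$$

*where $g_\alpha$ is built from $f_n$. The three explicit terms are non-negative and $O(1/A)$. The error improves to $O(\delta/A)$ if $\nu\ge3$ or $n=\nu=2$. All constants depend only on $K$, $n$ and $\nu$, so the estimate is uniform over profiles and wave functions.*

*Proof.* Let $W[f]$ be the sum of $f(x_i)$ over the wounded nucleons. We first compute its moments up to fourth order, for bounded $f$.

**Step 1: an exact formula.** Tag $m\le4$ distinct nucleons. Tag $i$ specifies a nucleus $\alpha_i$, a position $x_i$ and a flag $\theta_i\in\{0,1\}$. The value $\theta_i=1$ requires the nucleon to be a spectator, and $\theta_i=0$ imposes no condition. Put

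$$
h_i(y)=\theta_iP(y-x_i),\qquad 1-H_\alpha=\prod_{i:\,\alpha_i\ne\alpha}(1-h_i).
$$

An untagged nucleon of $\alpha$ at $y$ respects all the conditions with probability $1-H_\alpha(y)$. The density of ordered $m$-tuples that meet them is therefore

$$
R_m=\prod_{i<j,\ \alpha_i\ne\alpha_j}\big[1-\max(\theta_i,\theta_j)P(x_i-x_j)\big]\ \prod_\alpha\Big[\Big(\prod_{i:\,\alpha_i=\alpha}\frac{\delta}{\delta v(x_i)}\Big)e^{\Lambda_\alpha[v]}\Big]_{v=-H_\alpha}. \tag{9}
$$

Since $\int H_\alpha\le4K$, the series (1) and its derivatives converge geometrically for small $\delta$. In particular,

$$
R_1(i)=T_{\alpha_i}(x_i)\,e^{\Lambda_{\bar\alpha_i}[-h_i]}=u_i\,(1+O(\delta)),\qquad u_i=T_{\alpha_i}(x_i)\,q_{\alpha_i}(x_i)^{\theta_i}.
$$

**Step 2: expansion in pairs.** We use three classes of bounded functions on $\Omega^m$.

- A function is *negligible* if its modulus has integral $O(\delta A^{m-1})$.
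- A *short link* on the pair $ij$ is bounded by a constant times $P(x_i-x_j)$ or $(P*P)(x_i-x_j)$.
- A *weak link* has supremum $O(\delta)$, and its modulus has integral $O(A^{m-1})$.

Any link multiplied by a factor $O(\delta)$ is negligible. A product of short links on two different pairs has integral $O(A^{m-2})$, so it is negligible too.

Each derivative in Eq. (9) equals $e^{\Lambda_\alpha}$ times a sum, over partitions of the tags in $\alpha$, of products of derivatives of $\Lambda_\alpha$. Insert the series (1) everywhere.

The $k=1$ term in the exponent is $-\int T_\alpha H_\alpha$. By inclusion-exclusion it equals

$$
-\sum_i\int T_\alpha h_i+\sum_{i<j}\theta_i\theta_jJ_{\bar\alpha}(x_i,x_j),
$$

with sums over the tags in $\bar\alpha$, up to terms with at least three factors $h_i$. These have integral $O(A^{m-2})$ and are negligible.

In the terms with $k\ge2$, replace $H_\alpha$ by $\sum h_i$. As $0\le\sum h_i-H_\alpha\le\sum_{i<j}h_ih_j$, the error is $O(\delta)$ times a sum of short links. Every argument of $C_k$ now belongs to a tag: it either equals $x_i$ or is integrated against $h_i$.

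The terms that involve a single tag rebuild $R_1(i)$. If a term involves several tags, we integrate first over the position of one of them and use the second bound in (H). The integral of its modulus is then at most $\mathrm{const}^k\,\delta^{k-2}A^{m-1}$. Hence the terms with $k=2$ are weak links, and the sum of those with $k\ge3$ is negligible.

Multiplying out leaves only the terms with at most one link:

$$
R_m=\prod_iR_1(i)+\sum_{i<j}\omega_{ij}\prod_{l\ne i,j}R_1(l)+\text{negligible}, \tag{10}
$$

$$
\omega_{ij}=u_iu_js_{ij}+\sum_\alpha\iint C_2^\alpha(y,y')\,\mu_i^\alpha(y)\,\mu_j^\alpha(y').
$$

Here $s_{ij}=e^{\theta_i\theta_jJ_\alpha(x_i,x_j)}-1$ if both tags are in $\alpha$, and $s_{ij}=-\max(\theta_i,\theta_j)P(x_i-x_j)$ if they are in different nuclei. Also, $\mu_i^\alpha(y)=q_\alpha(x_i)^{\theta_i}\delta^{(2)}(y-x_i)$ for $\alpha=\alpha_i$, and $\mu_i^\alpha=-u_ih_i$ otherwise.

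**Step 3: the variance of $W$.** Summing a flag with the sign $(-1)^{\theta_i}$ selects wounded nucleons. The mean participant density is thus $\varrho+O(\delta)$. Moreover, $\sum_{\alpha_i,\theta_i}(-1)^{\theta_i}\int d^2x_i\,f(x_i)\mu_i^\alpha=g_\alpha$. Equation (10) with $m=2$, together with the contribution of a nucleon paired with itself, gives

$$
\begin{aligned}
\mathrm{Var}\,W[f]={}&\int\varrho|f|^2+\sum_\alpha\iint\big[\varphi_\alpha\varphi_\alpha^*\,(e^{J_\alpha}-1)+C_2^\alpha\,g_\alpha g_\alpha^*\big]\\
&+I[q_1+q_2-q_1q_2]+O(\delta A).
\end{aligned}
$$

We have abbreviated $I[Z]=2\,\mathrm{Re}\iint f(x)f^*(y)\,T_1(x)T_2(y)P(x-y)\,Z$, with $q_1$ taken at $x$ and $q_2$ at $y$. Squaring Eq. (6) gives

$$
\sum_\alpha\int T_\alpha|g_\alpha|^2=\sum_\alpha\Big[\int T_\alpha(1-q_\alpha)^2|f|^2+\iint\varphi_\alpha\varphi_\alpha^*J_\alpha\Big]+I[q_1+q_2-2q_1q_2].
$$

Subtracting the two expressions, we obtain

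$$
\mathrm{Var}\,W[f]=V_1[g_1]+V_2[g_2]+\mathcal N[f]+O(\delta A). \tag{11}
$$

Each quadratic form here is $O(A\sup|f|^2)$.

To see that $\mathcal N\ge0$, note that $J_\alpha$ is a Gram kernel. Its pointwise powers are positive semidefinite by the Schur product theorem, and so is $e^{J_\alpha}-1-J_\alpha$. The last term of Eq. (7) has modulus at most $\sum_\alpha\int T_\alpha q_\alpha^2(P*T_{\bar\alpha})|f|^2$. This does not exceed the first term, because $te^{-t}\le1-e^{-t}$.

**Step 4: higher moments.** Let $f$ be real and $\bar W=\langle W\rangle$. In the expansion of $W^m$, apply Eq. (10) to the tuples of distinct nucleons and to those with exactly one coincidence. The remaining tuples contribute $O(A^{m-2})$. For $m\le4$ this gives

$$
\langle W^m\rangle=\bar W^m+\binom m2\bar W^{m-2}\,\mathrm{Var}\,W+O(\delta A^{m-1}).
$$

The explicit terms cancel in the third and fourth central moments, so

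$$
\langle(W-\bar W)^3\rangle=O(\delta A^2),\qquad \langle(W-\bar W)^4\rangle=O(\delta A^3). \tag{12}
$$

By polarization the first estimate also holds for mixed third moments.

**Step 5: the ratio and the recentering.** Use the coordinate $\xi=x/\sqrt A$, measured from the centroid of the exact mean participant density. Let $\Delta$ be the vector with components $(W[F]-\langle W[F]\rangle)/A$. Here $F$ runs over $1$, $\xi$, $w(\xi)$, $w(\xi)e^{in\phi}$ and their first derivatives. Equations (11) and (12) give $\langle|\Delta|^2\rangle=O(1/A)$ and $\langle|\Delta|^4\rangle=O(\delta/A)$.

For $\nu\ge2$ these first derivatives are Lipschitz. For small $|\Delta|$ the denominators are bounded below, because $\varrho$ is bounded and $\bar N\ge A/K$. Taylor's formula then gives

$$
\mathcal E_n=\tilde{\mathcal E}_n+W[\tilde f_n]-\langle W[\tilde f_n]\rangle+O(|\Delta|^2), \tag{13}
$$

where the tildes denote Eq. (5) evaluated with the exact mean density. Since $|\mathcal E_n|\le1$, the estimate also holds when $|\Delta|$ is not small.

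The remainder has mean $O(1/A)$ and variance $O(\delta/A)$. By the Cauchy–Schwarz inequality, its covariance with the linear term is $O(\delta^{1/2}/A)$. Finally, $\tilde{\mathcal E}_n=\mathcal E_n^0+O(\delta)$ and $\tilde f_n=f_n+O(\delta/A)$. Equation (11) now yields Eq. (8).

If $\nu\ge3$ or $n=\nu=2$, the second derivatives are Lipschitz as well, and we include them in $\Delta$. The remainder in Eq. (13) is then a quadratic form in $\Delta$ plus $O(|\Delta|^3)$. By Eq. (12), its covariance with the linear term is $O(\delta/A)$. ∎

Setting $q_\alpha=0$ formally, so that every nucleon participates, gives $g_\alpha=f_n$ and $\mathcal N=0$. At $b=0$ and $\nu=n$ this is the formula of Ref. [8]. For uncorrelated nucleons and $f=1$, Eq. (11) is the large-$A$ form of the result of Ref. [5]. For Poisson configurations, the splitting corresponds to separating the first term of the chaos expansion [11] from the rest. The theorem shows that correlations change only this first term.

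### 3.2 The extreme models

We now take the *large-nucleus limit at fixed opacity*. This means that $A\to\infty$ and $\delta\to0$, with $P$ fixed in our units and $T_\alpha(\sqrt A\,\xi)$ converging in $L^1$. In physical units the nuclear radius $R$ grows as $A^{1/3}$, the ratio $b/R$ is fixed, and $\sigma\propto A^{-1/3}$. The opacities $a_\alpha=\sigma T_\alpha$ thus keep the values they have in the system of interest.

Define $\kappa=P*P/\sigma$ and

$$
G_P(t)=\frac1\sigma\int d^2s\,\big(e^{t\kappa(s)}-1-t\kappa(s)\big)=\sum_{k\ge2}\frac{c_kt^k}{k!},\qquad c_k=\frac1\sigma\int\kappa^k. \tag{14}
$$

**Theorem 2.** *In this limit*

$$
\mathrm{Var}\,\mathcal E_n=\sum_\alpha V_\alpha[\gamma_\alpha f_n]+\frac1\sigma\int|f_n|^2\Big[\eta+\sum_\alpha a_\alpha^2e^{-2a_{\bar\alpha}}G_P(a_{\bar\alpha})\Big]+o(1/A), \tag{15}
$$

*where $f_n$ is computed with $q_\alpha=e^{-a_{\bar\alpha}}$, and*

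$$
\gamma_\alpha=1-e^{-a_{\bar\alpha}}+a_{\bar\alpha}e^{-a_\alpha},\qquad
\eta=\sum_\alpha a_\alpha e^{-a_{\bar\alpha}}(1-e^{-a_{\bar\alpha}})+2a_1a_2e^{-a_1-a_2}.
$$

*The shape of the profile enters only through $G_P$, and the correlations only through $V_\alpha$. At fixed $\sigma$ and fixed one-body densities the following hold.*

*(a) For $t>0$ one has $0<G_P(t)\le G_D(t)$. The upper bound is strict if $0<P<1$ on a set of positive area. Every value of the profile term in Eq. (15) above zero and up to the black disk value is attained.*

*(b) For every Slater determinant, $V_\alpha$ is at most its value for uncorrelated nucleons.*

*(c) The infimum of the leading term, over all profiles and all wave functions satisfying (H), is $\sigma^{-1}\int|f_n|^2\eta$. It is positive and of order $1/A$.*

*Proof.* Translation by a fixed $s$ shifts $\xi$ by $s/\sqrt A$, and translations are continuous in $L^1$. Hence $P*T_\alpha\to a_\alpha$ and $J_\alpha(x,x+s)\to a_{\bar\alpha}(x)\kappa(s)$ in measure, as functions of $\xi$. In the relative coordinate, the integrands of Eq. (7) are dominated by multiples of $P$ and $P*P$. Dominated convergence gives the integral in Eq. (15).

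In the same way $\int_\Omega|g_\alpha-\gamma_\alpha f_n|^2=o(1/A)$. Assumption (H) implies $V_\alpha[g]\le\mathrm{const}\int_\Omega|g|^2$, so we may replace $g_\alpha$ by $\gamma_\alpha f_n$. This proves Eq. (15).

(a) We use two standard facts [12]. Riesz's inequality states that $\int F_1\,(F_2*F_3)$ does not decrease when non-negative functions $F_i$ are replaced by their symmetric decreasing rearrangements $F_i^\sharp$. The bathtub principle states that $\int PF\le\int DF$ for every profile $P$ and every symmetric decreasing $F$. Riesz's inequality has also been applied to other variance problems in stochastic geometry [13].

Choose $F\ge0$ of unit norm in $L^{k/(k-1)}$ such that $\|P*P\|_k=\int F\,(P*P)$. Convolutions of symmetric decreasing functions are symmetric decreasing. Therefore

$$
\|P*P\|_k\le\int F^\sharp(P^\sharp*P^\sharp)\le\int F^\sharp(D*P^\sharp)\le\int F^\sharp(D*D)\le\|D*D\|_k.
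$$

Every coefficient $c_k$ is thus largest for the disk.

If $0<P<1$ on a set of positive area, then $\sup\kappa=\int P^2/\sigma<1$, whereas $\sup\kappa_D=1$. Since $c_k^{1/k}\to\sup\kappa$, the inequality is strict for large $k$.

A grey disk of height $p$ and area $\sigma/p$ has $c_k=p^{k-1}c_k^D$. Letting $p$ run over $(0,1]$ gives all intermediate values.

(b) Let $Q$ project on the $A$ occupied orbitals. Then $V[g]=\int T|g|^2-\|QgQ\|_{\rm HS}^2$, where HS denotes the Hilbert–Schmidt norm. The Cauchy–Schwarz inequality gives $\|QgQ\|_{\rm HS}^2\ge|\mathrm{Tr}\,Qg|^2/A=|\int Tg|^2/A$.

(c) The lower bound follows from $V_\alpha\ge0$ and $G_P\ge0$. It is of order $1/A$ because $\eta>0$ in the overlap region and the limit of $Af_n$ is non-zero almost everywhere. Grey disks make $G_P$ arbitrarily small, so it remains to make $V_\alpha$ small.

Cut the nucleus into about $A^{1/3}$ strips, and each strip into about $A^{1/3}$ rectangles, each containing an integer number $m\approx A^{1/3}$ of nucleons on average. Above each point, divide the longitudinal density into $m$ equal parts. The square roots of the resulting $A$ pieces of density are orbitals with disjoint supports. By Sec. 3.4, their determinant satisfies (H) with $\delta=O(A^{-1/3})$.

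In this state the nucleons are independent, and each is confined to a rectangle. The mean diameter of the rectangles is $o(\sqrt A)$. Hence $V[g]=o(A)$ for every fixed Lipschitz function $g$ of $\xi$. Approximation in $L^2$ gives $V_\alpha[\gamma_\alpha f_n]=o(1/A)$. ∎

As a check, take uncorrelated nucleons at $b=0$, so that $a_1=a_2=t$. The integrand of Eq. (15), divided by the independent-source value $\varrho|f_n|^2$, is $2+3t/2+O(t^2)$ for small $t$ and tends to 1 for large $t$. This accounts for the behavior found numerically in Ref. [6], where the corresponding ratios start at 2, rise above it, and then fall to 1.

### 3.3 Size of the profile uncertainty

We measure the nuclear fluctuations relative to their Poisson value by

$$
\lambda=\frac{\sum_\alpha V_\alpha[\gamma_\alpha f_n]}{\sum_\alpha\int T_\alpha|\gamma_\alpha f_n|^2}.
$$

For uncorrelated spherical nuclei at $b=0$ one has $\lambda=1$ exactly. In other cases $\lambda$ follows from Eq. (2).

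Call a profile *compatible with the elastic data* if $P=2\Gamma-\Gamma^2$ with $0\le\Gamma\le1$ and

$$
2\int\Gamma=\sigma_{\rm tot},\qquad \int\Gamma^2=\sigma_{\rm el}=\sigma_{\rm tot}-\sigma,\qquad \int d^2s\,s^2\,\Gamma=B\sigma_{\rm tot}.
$$

Here $B$ is the forward slope, and no functional form is imposed on $\Gamma$. We use the values of Ref. [2] at $\sqrt{s_{NN}}=200$ GeV: $\sigma=42$ mb, $\sigma_{\rm tot}=52$ mb and $B=14\ \mathrm{GeV}^{-2}$. Only their ratios enter.

**Theorem 3.** *In the limit of Theorem 2, for every $n$ and $\nu$, the variances obtained from the same nuclei with two profiles of equal $\sigma$ have a ratio of at most $1+c/\min(\lambda,1)+o(1)$, where $c$ is given below.*

| | All profiles | Profiles compatible with the elastic data |
|---|---|---|
| Identical spherical nuclei, $b=0$, any opacity | $c=1/20$ (2.5%) | $c=1/50$ (1%) |
| Any $b$, with $a_1,a_2\le10$ | $c=1/5$ (9.6%) | $c=2/25$ (4%) |

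*The percentages are the resulting bounds on the relative change of $(\mathrm{Var}\,\mathcal E_n)^{1/2}$ when $\lambda\ge1$.*

The central opacity of gold at $\sigma=42$ mb is about 9, within the range of the second row.

*Proof.* **Coefficients of the disk.** Compare $\kappa_D$ with the cone $\kappa_c=(1-|s|/s_0)_+$ that has the same integral. The function $\kappa_D$ is convex in $|s|$, since its slope is $-1/\sigma$ times the common chord of two disks.

The difference $\kappa_D-\kappa_c$ vanishes at the origin, is convex up to $s_0$, is non-negative beyond $s_0$, and has zero integral. It therefore changes sign once, from negative to positive. Multiplying it by the decreasing function $\sum_{j=0}^{k-1}\kappa_D^j\kappa_c^{k-1-j}$ and integrating shows that $\int\kappa_D^k\le\int\kappa_c^k$. With Theorem 2(a), this gives

$$
0\le c_k\le\frac6{(k+1)(k+2)},\qquad 0\le G_P(t)\le\hat G(t)=6\sum_{k\ge2}\frac{t^k}{(k+2)!}. \tag{16}
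$$

**Reduction to an inequality at each point.** Expanding the definitions, one finds

$$
\eta+\sum_\alpha a_\alpha\gamma_\alpha^2=\sum_\alpha a_\alpha e^{-2a_{\bar\alpha}}\,Y(a_\alpha,a_{\bar\alpha}),\qquad
Y(a,t)=e^{2t}-e^t+at+te^t(2-e^{-a}).
$$

The leading term of Eq. (15) is at least $\min(\lambda,1)$ times the integral of this expression against $|f_n|^2/\sigma$. The first column therefore follows if $a\hat G(t)\le c\,Y(a,t)$.

For $a=t$, the coefficient of $t^k$ in $Y-20t\hat G$ is $[2^k-1+2k-120/(k+1)]/k!$ when $k\ge3$. It is positive for $k\ge5$, and

$$
Y(t,t)-20t\hat G(t)\ge2t+\tfrac92t^2-\tfrac{17}6t^3-\tfrac1{24}t^4+\tfrac7{40}t^5+\tfrac1{24}t^6.
$$

The arithmetic-geometric mean inequality gives $\frac94t^2+\frac94t^2+\frac7{40}t^5\ge2.88\,t^3$. Also $t^4\le t+t^6$. The right side is thus non-negative, which proves $c=1/20$.

The function $Y(a,t)/a$ decreases with $a$, so for the second row it suffices to take $a=10$. Use $2-e^{-10}>1.9$ and drop the positive Taylor coefficients beyond $t^6$. Then

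$$
\frac{Y(10,t)-50\hat G(t)}t\ge12.9-9.1t-0.39t^2+0.52t^3+0.27t^4+0.09t^5.
$$

Here $0.39t^2-0.09t^5\le0.4$. The tangents to $t^3$ and $t^4$ at $t=1.7$ give $0.52t^3+0.27t^4\ge9.8t-11.9$. The right side is therefore positive, which proves $c=1/5$.

**Use of the elastic data.** Put $y=\Gamma/(2-\Gamma)$. Then $P=4y/(1+y)^2$ is concave in $y\in[0,1]$. The mean of $y$ in the probability measure $P\,d^2s/\sigma$ is $\sigma_{\rm el}/\sigma$. Jensen's inequality gives

$$
\frac1\sigma\int P^2\le p_+=\frac{4\sigma\sigma_{\rm el}}{\sigma_{\rm tot}^2}<0.622.
$$

The sharp Young inequality in two dimensions [12], which is an equality for Gaussians, reads

$$
\int(P*P)^k\le\frac{4k^k}{(k+1)^{k+1}}\Big(\int P^{2k/(k+1)}\Big)^{k+1}.
$$

By Jensen's inequality again, $\int P^{2k/(k+1)}\le\sigma p_+^{(k-1)/(k+1)}$. Hence

$$
c_k\le\frac{4k^k}{(k+1)^{k+1}}\,p_+^{k-1}. \tag{17}
$$

For a lower bound, note that $P\le2\Gamma$. The probability density $z=\kappa/\sigma$ therefore has second moment at most $M=4B\sigma_{\rm tot}/\sigma$. Let $z_*\propto(1-s^2/s_1^2)_+^{1/(k-1)}$ be the probability density with second moment $M$; it is the known extremizer of the moment-entropy inequality [14]. By convexity,

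$$
\int(z^k-z_*^k)\ge k\int z_*^{k-1}(z-z_*)\ge k\,z_*(0)^{k-1}\int(1-s^2/s_1^2)(z-z_*)\ge0.
$$

Direct integration gives $\int z_*^k=[k/(2k-1)]^k(\pi M)^{1-k}$. Thus

$$
c_k\ge\Big(\frac k{2k-1}\Big)^kp_-^{k-1},\qquad p_-=\frac{\sigma^2}{4\pi B\sigma_{\rm tot}}>0.495. \tag{18}
$$

Equations (17) and (18) give $0.22\le c_2\le0.37$, $0.052\le c_3\le0.164$ and $c_4\le0.079$. The right side of Eq. (17), multiplied by $(k+1)(k+2)$, decreases for $k\ge4$. Every $c_k$ therefore lies in an interval of length at most $\frac25\cdot\frac6{(k+1)(k+2)}$. Two compatible profiles have $|G_P-G_{P'}|\le\frac25\hat G$, which gives the second column. ∎

### 3.4 Wave functions that satisfy the clustering assumption

**Slater determinants.** Regard the one-body density matrix $Q(x,y)$, at fixed transverse positions, as an operator in the longitudinal coordinate, spin and isospin. Choose units with $T\le1$. We show that (H) holds whenever $\|Q(x,x)\|\le\delta$.

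The generating functional is $\det(1+QvQ)$. Hence $C_k$ is, up to a sign, a sum of $(k-1)!$ cyclic traces of the form $\mathrm{tr}\,Q(x_1,x_2)\cdots Q(x_k,x_1)$. Write $Q(x,y)=U(x)U(y)^\dagger$, where the columns of $U$ are the orbitals. Then $\|U\|^2\le\delta$, $\|U\|_{\rm HS}^2=T$ and $\int U^\dagger U=1$. It follows that

$$
\|Q(x,y)\|\le\delta,\qquad \|Q(x,y)\|_{\rm HS}^2\le\delta,\qquad \int d^2y\,\|Q(x,y)\|_{\rm HS}^2\le1.
$$

Bounding two factors of a trace in the Hilbert–Schmidt norm, and the others in the operator norm, gives the first part of (H). For the second part, every cycle passes at least twice between shifted and unshifted points. Choose two such factors and apply the Cauchy–Schwarz inequality in $y$.

Suppose that the orbitals are eigenfunctions of $\mathsf h=-\nabla^2+\mathsf u$ with eigenvalues at most $k_F^2$, where $\mathsf u\ge0$ is a local confining potential. Then $Q\le e\,\exp(-\mathsf h/k_F^2)$. The Feynman–Kac formula bounds the kernel of the exponential by the free heat kernel, so $\|Q(x,x)\|\le ek_F^2/4\pi$. In physical units this means $\delta=ek_F^2/(4\pi T_{\max})\propto A^{-1/3}$.

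**Uncorrelated nucleons and repulsive Jastrow states.** Let

$$
|\psi|^2\propto\prod_i\tau(\mathbf r_i)\prod_{i<j}\big(1+F(\mathbf r_i-\mathbf r_j)\big),\qquad -1\le F\le0,
$$

where $\tau$ is a probability density with $A\tau\le\rho_0$ and $A\int\tau\,dz\le1$. Put $\bar F=\rho_0\int|F|\,dz$. We show that (H) holds if $\bar F\le\delta$ and $\beta=\int\bar F\le e^{-4}/2$. For $F=0$ we may take $\delta=1/A$.

We use the canonical polymer expansion [15]. The unnormalized generating functional $Z[v]$ is a sum, over families of disjoint subsets of $\{1,\dots,A\}$, of products of activities $\zeta_l[v]$. Here $l$ is the size of the subset, $\zeta_1=\int\tau v$, and for $l\ge2$

$$
\zeta_l=\int\prod_{i=1}^l\tau(\mathbf r_i)(1+v(x_i))\sum_{\text{connected graphs}}\ \prod_{\text{edges}}F.
$$

The Kotecký–Preiss theorem [15] states that $\ln Z$ is analytic in the activities, with $|\ln Z|\le A$, provided $\sum_l\binom{A-1}{l-1}|\zeta_l|e^l\le1$. Since $\sum_l l^{l-1}e^{-l}/l!=1$, this holds in the unit ball of the norm

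$$
\|\zeta\|=\sup_l\frac{|\zeta_l|}{l^{l-2}A^{1-l}e^{-2l}}.
$$

Penrose's inequality [15] bounds the modulus of the sum over connected graphs by the sum of $\prod|F|$ over the $l^{l-2}$ trees. It gives $|\zeta_l[0]|\le l^{l-2}A^{1-l}\beta^{l-1}$ for $l\ge2$, and hence $\|\zeta[0]\|\le1/2$.

The $j$th derivative at $v=0$ fixes the transverse positions of $j$ vertices. Root each tree at one of them and integrate over the longitudinal coordinates. Bound the edge above each other fixed vertex by $\delta$, and integrate the edge above each free vertex. This yields

$$
|\zeta_l^{(j)}|\le l^j\,l^{l-2}A^{-l}\beta^{l-j}\delta^{j-1},\qquad \|\zeta^{(j)}\|\le j!\,e^{3j}\delta^{j-1}/A.
$$

By the chain rule, $C_k$ is a sum over partitions of its arguments. Cauchy's estimate bounds a term with $p$ blocks, of sizes $j_i$, by $A(2p)^p\prod_i\|\zeta^{(j_i)}\|$. The sum of $\prod_ij_i!$ over these partitions is $\frac{k!}{p!}\binom{k-1}{p-1}$. Their total is therefore at most $k!\,\mathrm{const}^kA^{1-p}\delta^{k-p}$. Since $1/A\le\delta$, the first part of (H) follows.

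For $p\ge2$ we have $A^{1-p}\delta^{k-p}\le\delta^{k-2}/A$, and integration over an area $KA$ gives the second part. For $p=1$, choose an unshifted root, and keep the edge above one shifted vertex that has no shifted ancestor. The $y$ integral then replaces one factor $\delta$ by $\beta\le1$. This completes the proof of (H).

### 3.5 Discussion

At leading order for large nuclei, the two uncertainties studied in Refs. [1,2] contribute additively to the variance. The black disk gave the larger anisotropies in those simulations. Theorem 2 shows that, for the anisotropies generated by fluctuations, this ordering holds in the limit against every profile and in every harmonic. The standard choice of a black disk with uncorrelated nucleons also bounds from above every model built on Slater determinants that satisfy (H). It should be regarded as one end of the uncertainty band.

The profile term in Eq. (15) is largest where one nucleus is thick and the other is partly transparent. Such regions are absent at $b=0$, in line with the weak profile dependence that Ref. [2] found in central collisions. For even harmonics at $b\ne0$ the rms is generically dominated by $\mathcal E_n^0$, which in the limit depends on neither the profile shape nor the correlations.

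Theorem 1 answers the question about three-body correlations at leading order: they matter only through the change they induce in the one- and two-body densities. Two ensembles that satisfy (H) and share these densities give the same variance, up to the error in Eq. (8). A two-body density from a nuclear structure calculation can thus be used for non-central collisions without generating $A$-body configurations. The quantum suppression discussed in Ref. [10] reduces $V_\alpha$, but it cannot remove the collision noise.

These results have three limitations.

1. We have not evaluated the constants in the error terms, and they grow with the opacity. The percentages of Theorem 3 bound the leading term and are not certified error bars at $A=197$.
2. The surface thickness of a real nucleus is comparable to the range of $P$. Quantitative estimates should therefore use Eq. (8), which keeps this range. Grazing collisions are outside our assumptions.
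3. For realistic wave functions with strong spin- and isospin-dependent correlations, (H) remains an assumption. Rigidly deformed nuclei must be treated at fixed orientation and averaged afterwards.

## References

[1] M. Alvioli, H. Holopainen, K. J. Eskola and M. Strikman, PoS (QNP2012), arXiv:1206.5720.

[2] M. Alvioli, H. Holopainen, K. J. Eskola and M. Strikman, Phys. Rev. C 85 (2012) 034902, arXiv:1112.5306.

[3] W. Broniowski and M. Rybczyński, Phys. Rev. C 81 (2010) 064909; M. Rybczyński and W. Broniowski, Phys. Rev. C 84 (2011) 064913.

[4] C. Loizides, J. Kamin and D. d'Enterria, arXiv:1710.07098; P. Bożek, W. Broniowski, M. Rybczyński and G. Stefanek, arXiv:1901.04484.

[5] V. V. Vechernin and H. S. Nguyen, arXiv:1102.2582.

[6] J.-P. Blaizot, W. Broniowski and J.-Y. Ollitrault, arXiv:1405.3274.

[7] J.-P. Blaizot, W. Broniowski and J.-Y. Ollitrault, arXiv:1405.3572; R. S. Bhalerao et al., arXiv:1903.06366.

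[8] T. Duguet, G. Giacalone, S. Jeon and A. Tichai, arXiv:2504.02481; see also G. Giacalone, Eur. Phys. J. A 59 (2023) 297.

[9] S. Bofos, B. Bally, T. Duguet and M. Frosini, arXiv:2602.09890; C. Ding et al., arXiv:2608.22699.

[10] B. G. Zakharov, arXiv:2611.09404, and references therein; J.-P. Blaizot and J.-Y. Ollitrault, arXiv:2609.24977.

[11] G. Last and M. D. Penrose, Probab. Theory Relat. Fields 150 (2011) 663.

[12] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Theorems 1.14, 3.7 and 4.2. The sharp Young inequality is due to Beckner and to Brascamp and Lieb.

[13] C. Betken, D. Hug and C. Thäle, arXiv:2302.09524.

[14] E. Lutwak, D. Yang and G. Zhang, IEEE Trans. Inf. Theory 53 (2007) 1603.

[15] E. Pulvirenti and D. Tsagkarogiannis, Commun. Math. Phys. 316 (2012) 289; R. Kotecký and D. Preiss, Commun. Math. Phys. 103 (1986) 491; O. Penrose, in *Statistical Mechanics: Foundations and Applications*, ed. T. Bak (Benjamin, 1967).
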